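\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MThm}{Main Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A short proof of local unknottedness\\ for spines of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Johnson's theorem that every spine of a strongly
irreducible Heegaard splitting is locally unknotted. The
Rubinstein--Scharlemann graphic is replaced by the connectedness of an
interval, and the unknotting comes from an innermost disk in a surface that
contains the spine.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of a theorem of Johnson~\cite{J}: apart from
one trivial source of knotting, the part of a spine of a strongly irreducible
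Heegaard splitting that lies in a ball can be pushed into the boundary of that
ball.

The corresponding question for the splitting surface was answered earlier by
Scharlemann~\cite{S}. Under an incompressibility hypothesis on the boundary of
the ball, he found that the surface meets the ball in a boundary-parallel
planar surface.

We first recall Johnson's definitions. Let $M$ be a closed, connected,
orientable 3-manifold, let $K\subset M$ be a finite tame graph and write
$I=[0,1]$.

\begin{Def}
Let $B\subset M$ be a closed ball with boundary transverse to $K$. Put
$T=K\cap B$ and $\partial T=K\cap\partial B$. The graph tangle $T$ is
\emph{unknotted} if the inclusion of $T=T\times\{0\}$ extends to an embedding
of $T\times I$ in $B$ which meets $\partial B$ exactly in its \emph{base},
$(T\times\{1\})\cup(\partial T\times I)$.
\end{Def}

\begin{Def}
Separate $K$ by removing finitely many points that are not vertices. The
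closure $C$ of one of the resulting components is a \emph{cut graph}. We write
$\partial C$ for the set of removed points that lie in $C$.
\end{Def}

A sphere in $M$ is \emph{co-oriented} if one of its two local sides has been
named \emph{outer} and the other \emph{inner}. The boundary of a ball $B$ is
co-oriented so that $B$ is on the inner side.

\begin{Def}
A \emph{trivial cone} for a co-oriented sphere $S$ is an embedded product
$C\times I\subset M$ such that $C=C\times\{0\}$ is a cut graph, the product
meets $K$ only in $C$, the base $(C\times\{1\})\cup(\partial C\times I)$ lies
in $S$, and near its base the product lies on the outer side of $S$.
\end{Def}

As in~\cite{J}, a trivial cone may cross $S$ away from its base.

\begin{Def}
The graph $K$ is \emph{locally unknotted} if $K\cap B$ is unknotted for every
closed ball $B$ whose boundary is transverse to $K$ and has no trivial cone.
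\end{Def}

A \emph{Heegaard splitting} $(\Sigma,H_1,H_2)$ divides $M$ into two
handlebodies $H_1$, $H_2$ with common boundary $\Sigma$. A \emph{spine} of the
splitting is a graph $K=K_1\cup K_2$ such that $H_i$ is a regular neighborhood
of $K_i$. A simple loop in $\Sigma$ is \emph{trivial} if it bounds a disk in
$\Sigma$, and \emph{essential} otherwise. A \emph{meridian} of $H_i$ is an
essential loop that bounds a disk in $H_i$. The splitting is \emph{weakly
reducible} if some meridian of $H_1$ is disjoint from some meridian of $H_2$.
It is \emph{strongly irreducible} if it is not weakly reducible and is not a
genus-one splitting of $S^3$. (That splitting is stabilized, and its exclusion
is implicit in~\cite{J}. It has to be excluded, because its spine is a Hopf
link and lies in a ball.)

\begin{MThm}[Johnson]
If $K$ is a spine of a strongly irreducible Heegaard splitting of $M$, then
$K$ is locally unknotted.
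\end{MThm}

We keep the two stages of Johnson's argument and simplify each of them. The
first stage finds a copy of $\Sigma$ that meets a given sphere in trivial
loops. Johnson does this by labeling the regions of a Rubinstein--Scharlemann
graphic~\cite{RS} and analyzing its crossings. After fixing notation in
Section~\ref{sweepsect}, we show in Section~\ref{spheresect} that Sard's
theorem and the connectedness of an interval are enough. Critical points are
examined only to rule out $M=S^3$, which takes one Euler characteristic count.

In the second stage, Johnson intersects $\partial B$ with an immersed
2-complex $K\times I$. He analyzes the resulting graph by lifting paths, and
removes its loops while cutting up $B$. In Section~\ref{proofsect} we instead
thicken $K_i$ to a surface. A sphere meets this surface in circles, and if the
sphere is incompressible then a single innermost disk determines it. The
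general case follows by induction on the number of points in which the sphere
meets $K$. No result of~\cite{J}, \cite{RS} or~\cite{S} is assumed, nor is
Waldhausen's classification of the splittings of $S^3$.

\section{Sweep-outs}
\label{sweepsect}

Let $(\Sigma,H_1,H_2)$ be a Heegaard splitting of genus $g$ with spine $K$. In
genus zero the spine is taken to be a pair of points and there is nothing to
prove, so assume $g\geq1$.

Choose thin regular neighborhoods $N_1$, $N_2$ of $K_1$, $K_2$, with smooth
boundaries. The closure of $M\setminus(N_1\cup N_2)$ is a product
$\Sigma\times[-1,1]$, whose levels $\Sigma_t=\Sigma\times\{t\}$ run from
$\Sigma_{-1}=\partial N_1$ to $\Sigma_1=\partial N_2$. We call this family a
\emph{sweep-out}. Each level is isotopic to $\Sigma$. A \emph{meridian of
$H_i$ in $\Sigma_t$} means a meridian of the handlebody that is bounded by
$\Sigma_t$ and contains $K_i$.

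\begin{Def}
A smooth sphere $S$ \emph{crosses} the sweep-out if it is transverse to
$\Sigma_{-1}$ and $\Sigma_1$, some loop of $S\cap\Sigma_{-1}$ is a meridian of
$H_1$, and some loop of $S\cap\Sigma_1$ is a meridian of $H_2$.
\end{Def}

Besides elementary surface and differential topology, we use two classical
facts, on which the original proof also relies. The first is Alexander's
theorem~\cite{A} that a tame sphere in $\mathbb R^3$ bounds a ball. Since
$M\setminus K\cong\Sigma\times\mathbb R$ is covered by $\mathbb R^3$, it
follows that $M\setminus K$ is irreducible: each sphere in it bounds a ball in
it.

The second is Cerf's general position theorem~\cite{C}. After an arbitrarily
$C^\infty$-small perturbation of a smooth function $h:M\to\mathbb R$, every
restriction $h|_{\Sigma_t}$ has only nondegenerate and birth--death critical
points, with at most two on any one level. (A birth--death point has local
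form $c+x^3\pm y^2$.) In particular, these critical points are isolated and
the gradient has index $1$, $0$ or $-1$ at each of them. We need this only in
Corollary~\ref{s3coro}.

\section{How a sweep-out intersects a family of spheres}
\label{spheresect}

From now on, assume that $\Sigma$ is strongly irreducible. In the next
statement the family may be infinite, and it need not be in general position.

\begin{Prop}
\label{levelprop}
Let $\mathcal S$ be a family of pairwise disjoint smooth spheres in $M$, one
of which crosses the sweep-out. Then there is a $t$ such that every sphere of
$\mathcal S$ transverse to $\Sigma_t$ meets $\Sigma_t$ only in trivial loops.
\end{Prop}

\begin{proof}
Let $A_i$ be the set of $t\in[-1,1]$ for which some $S\in\mathcal S$ is
transverse to $\Sigma_t$ and $S\cap\Sigma_t$ contains a meridian of $H_i$. A
transverse intersection stays transverse, and moves by an isotopy, when $t$
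changes slightly. So $A_1$ and $A_2$ are open in $[-1,1]$. They are nonempty,
since $-1\in A_1$ and $1\in A_2$. They are also disjoint: two loops in which
spheres of $\mathcal S$ meet $\Sigma_t$ transversely are disjoint or equal, so
a point of $A_1\cap A_2$ would make $\Sigma$ weakly reducible. Because
$[-1,1]$ is connected, some $t$ lies in neither set.

Suppose that $S\in\mathcal S$ is transverse to this $\Sigma_t$ and meets it in
an essential loop. Take such a loop that is innermost in $S$. It bounds a disk
$D\subset S$ whose interior meets $\Sigma_t$ only in trivial loops. If there
are any of these, choose one whose disk $E\subset\Sigma_t$ is innermost. The
essential loop $\partial D$ cannot lie in $E$, so $E\cap D=\partial E$.
Replace the subdisk of $D$ bounded by $\partial E$ with $E$, and push it off
$\Sigma_t$. Repeating this, we reach an embedded disk with boundary
$\partial D$ and interior disjoint from $\Sigma_t$. Thus $\partial D$ is a
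meridian and $t\in A_1\cup A_2$, a contradiction.
\end{proof}

\begin{Coro}
\label{onecoro}
Let $S$ be a sphere transverse to $K$. After an isotopy of $M$ preserving $K$,
the sphere $S$ meets some level of a sweep-out transversely and only in
trivial loops.
\end{Coro}

\begin{proof}
Take $N_1$ and $N_2$ so thin that $S$ meets them in one disk for each point of
$S\cap K$. If either $S\cap\Sigma_{-1}$ or $S\cap\Sigma_1$ contains no
essential loop, we are done. Otherwise $S$ crosses the sweep-out. Choose a
product neighborhood $S\times(-1,1)$ that meets $K$ in vertical arcs, and
apply Proposition~\ref{levelprop} to the spheres $S\times\{s\}$. By Sard's
theorem, one of them is transverse to the resulting level $\Sigma_t$. Slide
$S$ vertically onto that sphere.
\end{proof}

\begin{Coro}
\label{s3coro}
The manifold $M$ is not $S^3$. Hence no sphere in $M$ bounds a ball on both
sides.
\end{Coro}

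\begin{proof}
Suppose $M=S^3$, so that $g\geq2$. Let $h$ be the standard height function.
Position $K$ so that the equator $h^{-1}(0)$ is transverse to $K$ and meets a
cycle of each $K_i$. For thin $N_1$ and $N_2$, the equator then crosses the
sweep-out. Perturb $h$ as in Cerf's theorem. If the perturbation is small,
then $h$ is still a Morse function with two critical points, so its regular
levels are disjoint spheres, and $h^{-1}(0)$ still crosses the sweep-out. Let
$t$ be given by Proposition~\ref{levelprop} for these spheres.

Choose one value between each two consecutive critical values of
$h|_{\Sigma_t}$. The level spheres at the chosen values are transverse to
$\Sigma_t$, so they meet it in a finite, nonempty collection of trivial loops.
Deleting the open disks that these loops bound in $\Sigma_t$ leaves a
connected surface $F$ of genus $g$ with nonempty boundary. Therefore
$\chi(F)\leq1-2g\leq-3$.

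On the other hand, $h$ takes none of the chosen values on the interior of $F$.
So all critical points of $h|_F$ are on one level, and there are at most two
of them. The gradient of $h|_F$ is transverse to $\partial F$, and the
Poincar\'e--Hopf theorem gives $\chi(F)\geq-2$, a contradiction.
\end{proof}

The idea of sorting levels by their meridians comes from Rubinstein and
Scharlemann~\cite{RS}. The sets $A_i$ correspond to the labels that
Johnson~\cite[Section~3]{J} and Li~\cite[Section~3]{L} give to whole lines in
a graphic, and the disk exchange is standard (compare~\cite[Lemma~3.2]{J}).
Corollary~\ref{s3coro} is a known consequence of Waldhausen's
theorem~\cite{W}. It is proved with the graphic in~\cite{RS}, in~\cite{J} and
by Rieck~\cite{R}. The count above is a version of~\cite[Lemma~3.3]{J}.

\section{Proof of the Main Theorem}
\label{proofsect}

We need two lemmas. Let $S$ be a sphere that meets $K$ transversely in at
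least one point. A \emph{compressing disk} for $S$ is a disk
$D\subset M\setminus K$ such that $D\cap S=\partial D$ and both components of
$S\setminus\partial D$ meet $K$. If there is none, $S$ is
\emph{incompressible}.

\begin{Lem}
\label{flatlem}
If $S$ is incompressible, then $S$ bounds a ball $W$ such that $K\cap W$ is
unknotted in $W$.
\end{Lem}

\begin{proof}
Neither the hypothesis nor the conclusion is affected by isotopies of $M$ that
preserve $K$. We will use the following one repeatedly. Let
$D\subset M\setminus K$ be a disk with $D\cap S=\partial D$. By
incompressibility, $\partial D$ bounds a disk $E\subset S\setminus K$, and by
irreducibility, $D\cup E$ bounds a ball in $M\setminus K$. The rest of $S$ is
connected and meets $K$, so it lies outside this ball. We can therefore push
$E$ across the ball onto $D$, keeping $K$ fixed. Call this a \emph{swap along
$D$}.

By Corollary~\ref{onecoro}, we may assume that $S$ meets a level $\Sigma_t$
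transversely in trivial loops. Remove these by swapping along innermost disks
in $\Sigma_t$ and pushing off. Now $S$ lies in the interior of a handlebody
$H$ bounded by $\Sigma_t$, say the one that contains $K_1$.

Since $H$ is a regular neighborhood of $K_1$, we can thicken $K_1$ to a
properly embedded surface $R\subset H$, with a disk for each vertex and a band
for each edge. Both $R$ and $H$ deformation retract to $K_1$, so
$\pi_1(R)\to\pi_1(H)$ is an isomorphism. Among the positions of $S$ that are
in the interior of $H$ and transverse to $R$, choose one for which $S\cap R$
has the fewest loops. There is at least one loop, because $S$ meets $K_1$.
Each loop lies on the sphere $S\subset H$, so it is null-homotopic in $H$,
hence in $R$, and so it bounds a disk in $R$. Let $\Delta\subset R$ be an
innermost such disk.

The disk $\Delta$ meets $K_1$, since otherwise swapping along $\Delta$ and
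pushing off $R$ would reduce the number of loops. The connected graph
$K_1\subset R$ meets $S$, so it is not contained in the interior of $\Delta$.
Hence $K_1$ meets $\partial\Delta$.

Thicken $\Delta$ to a ball $W=\Delta\times[-1,1]\subset H$ with
\[
 W\cap R=\Delta\times\{0\},\qquad W\cap S=\partial\Delta\times[-1,1].
\]
The disks $\Delta\times\{\pm1\}$ miss $R$, so they miss $K$. Swap along each
of them in turn. Because the annulus $W\cap S$ meets $K$, the disks that are
replaced are the two disks of $S$ outside this annulus. Thus $S$ becomes
$\partial W$. Finally, $T=K\cap W$ lies in $\Delta\times\{0\}$, and the
product $T\times[0,1]\subset\Delta\times[0,1]$ shows that $T$ is unknotted.
\end{proof}

\begin{Lem}
\label{baselem}
Let $G\subset S$ be a graph and let $D\subset S\setminus K$ be a disk. There
is an isotopy of $M$, fixing $K$ and preserving $S$, that moves $G$ off $D$.
\end{Lem}

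\begin{proof}
By an isotopy of $S$ supported near $D$, shrink $D$ to a subdisk that misses
$G$. Extend the inverse isotopy over a thin product neighborhood of $S$ in
which $K$ is vertical.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $B$ be a ball whose boundary is transverse to $K$ and has no trivial cone.
If $\partial B$ misses $K$, then it bounds a ball in $M\setminus K$. By
Corollary~\ref{s3coro} that ball is $B$, so $K\cap B$ is empty. Otherwise, the
theorem is the case $S=\partial B$ of the following statement.

\begin{quote}\itshape
Let $S$ be a co-oriented sphere that meets $K$ transversely in $n\geq1$ points
and has no trivial cone. Then $S$ bounds a ball on its inner side, and $K$
meets this ball in an unknotted tangle.
\end{quote}

We induct on $n$. If $S$ is incompressible, take the ball $W$ of
Lemma~\ref{flatlem}. Were $W$ on the outer side of $S$, the unknotting product
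over a component of $K\cap W$ that meets $S$ would be a trivial cone. So $W$
is on the inner side, as required.

Now suppose that $S$ has a compressing disk $D$. Thicken it to
$V=D\times[-1,1]\subset M\setminus K$, with $V\cap S=\partial D\times[-1,1]$.
Replacing this annulus by the two disks $D\times\{\pm1\}$ turns $S$ into
disjoint spheres $S_1$ and $S_2$. They inherit co-orientations from $S$, and
each meets $K$ in at least one and fewer than $n$ points.

Neither sphere has a trivial cone. Indeed, given a trivial cone for $S_i$,
Lemma~\ref{baselem} moves its base off the disk $S_i\cap V$. Then $S_i$ and
$S$ agree near the base, and we have a trivial cone for $S$. By induction,
each $S_i$ bounds a ball $B_i$ on its inner side, and $T_i=K\cap B_i$ is
unknotted in $B_i$.

Suppose $V$ is on the outer side of $S$. Then it is on the inner side of both
$S_1$ and $S_2$. Since $V$ joins these spheres, $S_2\subset B_1$ and
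$S_1\subset B_2$. By Alexander's theorem, $S_1$ bounds a ball in the interior
of $B_2$. This ball misses $S_2$, so it is not $B_1$. Hence $S_1$ bounds balls
on both sides, contrary to Corollary~\ref{s3coro}.

So $V$ is on the inner side of $S$, and on the outer side of both $S_1$ and
$S_2$. Each of these spheres then lies outside the ball bounded by the other,
so $B_1$ and $B_2$ are disjoint. Thus $B_1\cup V\cup B_2$ is a ball, bounded
by $S$ and on its inner side, that meets $K$ in $T_1\cup T_2$. By
Lemma~\ref{baselem}, we may choose each unknotting product
$T_i\times I\subset B_i$ so that its base misses $S_i\cap V$. The two products
are disjoint and their bases lie in $S$, so $T_1\cup T_2$ is unknotted.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
J.\,W. Alexander, \emph{On the subdivision of 3-space by a polyhedron},
Proc. Nat. Acad. Sci. USA 10 (1924) 6--8.

\bibitem{C}
J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois
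$(\Gamma_4=0)$}, Lecture Notes in Mathematics 53, Springer, Berlin (1968).

\bibitem{J}
J. Johnson, \emph{Locally unknotted spines of Heegaard splittings},
Algebr. Geom. Topol. 5 (2005) 1573--1584.

\bibitem{L}
T. Li, \emph{Saddle tangencies and the distance of Heegaard splittings},
Algebr. Geom. Topol. 7 (2007) 1119--1134.

\bibitem{R}
Y. Rieck, \emph{A proof of Waldhausen's uniqueness of splittings of $S^3$
(after Rubinstein and Scharlemann)}, Geom. Topol. Monogr. 12 (2007) 277--284.

\bibitem{RS}
H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of
non-Haken 3-manifolds}, Topology 35 (1996) 1005--1026.

\bibitem{S}
M. Scharlemann, \emph{Local detection of strongly irreducible Heegaard
splittings}, Topology Appl. 90 (1998) 135--147.

\bibitem{W}
F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are},
Topology 7 (1968) 195--203.

\end{thebibliography}

\end{document}
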